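# Complete dissociation of chiral quantum solitons in statistically gauged Lieb-Liniger fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A statistical gauge field binds one-dimensional bosons only when they travel in one direction. Mean-field simulations and experiments indicate that the resulting chiral solitons do not survive reflection. We prove this in the full quantum theory. For $N$ bosons next to a hard wall, with non-negative contact interaction and any gauge coupling below the collapse threshold, every state evolves into $N$ free particles, provided the wall faces the direction in which solitons arrive. In particular, an incoming $N$-body soliton breaks up completely with probability one. For two particles with purely statistical interaction we obtain the momentum distribution of the fragments in closed form. The same monotonicity formula shows that in the mean-field gauge theory every packet disperses, whatever its mass.

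***Introduction.*—** A bound state normally keeps its identity when it turns around. In the attractive Lieb-Liniger gas, for example, reflection at a hard wall is integrable and clusters bounce back intact [1]. Ordinary dimers can break at a wall when integrability is lost, with a probability that depends on the energy and the masses [2].

Statistical gauge fields change this picture, since they make binding depend on the direction of motion. Chiral solitons were found by Aglietti *et al.* [3], and the corresponding $N$-body bound states on the infinite line follow from the Bethe ansatz [4,5]. Valentí-Rojas and Öhberg [6] proposed a duality between the gauged Bose gas and the anyonic Lieb-Liniger fluid [7,8]. In mean-field simulations they saw the solitons of a train being destroyed as they reached a wall, and they left a quantum treatment open. Break-up on reflection has been observed for a condensate [9] and for two lattice anyons [10], and Ref. [10] poses the gap between these two regimes as an open question. Recent theory treats three- and four-body clusters on a lattice [11] and clusters of attractive anyons [12], but not their fate at a wall.

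The absence of outgoing solitons suggests dissociation but does not prove it. Particles could be trapped at the wall or linger near it, and the Bethe ansatz no longer applies. Does every state come apart, for every particle number? With what momenta do the fragments leave?

Here, we answer the first question for all $N$ and the second for $N=2$. To our knowledge these are the first exact results for the quantum problem with a wall. The method adapts the pseudoconformal law [13] and the scattering argument of Tsutsumi and Yajima [14] to a many-body contact problem. The sign of the key term was used by Wu [15], with the opposite orientation, to prove blow-up for the classical derivative Schrödinger equation on a half-line.

***Gauged Quantum Fluids.*—** We set $\hbar=2m=1$, place a hard wall at $x=0$, and consider

$$
H=\int_0^\infty dx\,:\!\Big(\partial_x\hat\Psi^\dagger\partial_x\hat\Psi+\gamma\,\hat n\hat j+c\,\hat n^2+\beta\,\hat n^3\Big)\!:\,,\tag{1}
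$$

where $\hat j=-i(\hat\Psi^\dagger\partial_x\hat\Psi-\text{h.c.})$. Minimal coupling, $|(\partial_x+i\gamma n)\Psi|^2$, corresponds to $\beta=\gamma^2$. We keep $\beta$ free to cover other conventions. For $\gamma>0$ solitons travel towards the wall.

A bosonic state is a function on $\Omega=\{0<x_1<\dots<x_N\}$. Let $\Gamma_j$ be the face $x_j=x_{j+1}$, with measure $\prod_{l\ne j+1}dx_l$. Let $\mathcal V$ be the space of $H^1(\Omega)$ functions that vanish at $x_1=0$.

The three-body term is supported on a set of codimension two, and functions vanishing near that set are dense in $\mathcal V$. We define $H$ by closing its quadratic form from such functions, which removes $\beta$ from the quantum problem. The result is the Hamiltonian of Refs. [4,5]: $H=-\Delta$ in $\Omega$, with

$$
(\partial_{j+1}-\partial_j)\Psi=\big[c-i\gamma(\partial_j+\partial_{j+1})\big]\Psi\quad\text{on }\Gamma_j .\tag{2}
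$$

Put $\Sigma_{lm}=\operatorname{sgn}(m-l)$ and $G=1-i\gamma\Sigma$. The quadratic form is $h=K+cC$, where

$$
K(\Phi,\Psi)=\int_\Omega\overline{\nabla\Phi}\cdot G\nabla\Psi,\qquad C(\Phi,\Psi)=\sum_j\int_{\Gamma_j}\bar\Phi\Psi .\tag{3}
$$

To recover Eq. (2), integrate by parts using $\int_\Omega\partial_lF=\int_{\Gamma_l}F-\int_{\Gamma_{l-1}}F$ and $\Sigma_{jm}-\Sigma_{j+1,m}=\delta_{mj}+\delta_{m,j+1}$.

The vectors $(z^l)_l$ with $z^N=-1$ diagonalise $\Sigma$, with eigenvalues $(1+z)/(1-z)$. Hence $G\ge1-\kappa$ with $\kappa=|\gamma|\cot(\pi/2N)$. We assume throughout that $N\ge2$ and $\kappa<1$, that is,

$$
N\arctan|\gamma|<\pi/2 .\tag{4}
$$

Then $h$ is closed and bounded below on $\mathcal V$, and $H$ is self-adjoint. Above this threshold the energy is unbounded below [5].

We recall the solitons on the full line [4,5]. For $\gamma=\tan\phi>0$ and $b>0$, the function

$$
\Xi_b=e^{i\sum_j k_jx_j},\qquad k_j=-\frac{c}{2\gamma}-b\,e^{i\phi(N+1-2j)},
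$$

satisfies Eq. (2). It decays in each gap $x_{l+1}-x_l$ at the positive rate $b\sin(l\phi)\sin((N-l)\phi)/\sin\phi$. Its momentum $P=\sum k_j$ and energy $E_b=\sum k_j^2$ give the velocity

$$
\frac{dE_b}{dP}=-\frac c\gamma-2b\,\frac{\cos N\phi}{\cos\phi},\tag{5}
$$

which is negative for $c\ge0$. A *soliton packet* is $\Xi(t)=\int a(b)\,e^{-iE_bt}\,\Xi_b\,db$ with $0\ne a\in C_c^\infty(0,\infty)$.

***Reflection Dynamics.*—** For $\Psi(t)=e^{-itH}\Psi(0)$ and $t>0$, define

$$
v(t,k)=(2it)^{N/2}e^{-it|k|^2}\,\Psi(t,2tk),\qquad k\in\Omega .\tag{6}
$$

We say that the state *dissociates* if $v(t)$ converges in $L^2(\Omega)$ as $t\to\infty$. The limit $f$ is then the momentum wavefunction of $N$ free outgoing particles. We establish three results.

**Theorem 1.** *Assume Eq. (4), $\gamma>0$ and $c\ge0$.*

- *(a) Every state dissociates. The map $W:\Psi(0)\mapsto f$ is unitary, and $WHW^\dagger=|k|^2$.*
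- *(b) For each soliton packet there is a solution with $\|\Psi(t)-\Xi(t)\|_{L^2(\Omega)}\to0$ as $t\to-\infty$. By (a), it breaks into $N$ free particles with probability one.*
- *(c) The sign conditions are sharp. If Eq. (4) holds but $\gamma<0$ or $c<0$, some states do not dissociate.*

**Theorem 2.** *Let $N=2$, $c=0$ and $\gamma=\tanh\eta\in(0,1)$. Write the outgoing momenta as $(k_1,k_2)=|k|(\sin\theta,\cos\theta)$, with $0<\theta<\pi/4$. For any incoming soliton packet, $\theta$ is independent of $|k|$ and has probability density*

$$
p(\theta)=\frac8\pi\,\frac{\sinh^3 4\eta\;\sin^2 4\theta}{(\cosh4\eta+\cos4\theta)^3}.\tag{7}
$$

The mean-field equation of the Hamiltonian (1), with $\rho=|\psi|^2$, is

$$
i\psi_t=-\psi_{xx}-4i\gamma\rho\,\psi_x+(2c\rho+3\beta\rho^2)\psi,\qquad\psi(t,0)=0 .\tag{8}
$$

**Theorem 3.** *Let $\gamma>0$ and $c\ge0$. Take initial data in $H^2\cap H_0^1$ with $x\psi\in L^2$ and mass $M=\int\rho$. Suppose that*

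$$
\kappa_M=4M^2\max(\gamma^2-\beta,0)/\pi^2<1,
$$

*which is no restriction for minimal coupling. Then the solution is global, $\sup_x\rho=O(t^{-1/2})$, and there is $\rho_+\in L^1$ such that*

$$
\int_0^\infty\big|2t\,\rho(t,2tk)-\rho_+(k)\big|\,dk\to0\qquad(t\to\infty).
$$

Thus no soliton of any train survives, and the whole mass spreads ballistically.

*On monotonicity.* Let $\gamma>0$ and $c\ge0$. Take a normalised $\Psi(t_0)\in\mathcal V$ with $|x|\Psi(t_0)\in L^2$ at some $t_0>0$. Write $K$ and $C$ for the expectation values of the forms (3), so that $E=K+cC$ is conserved. Define

$$
X=\int|x|^2|\Psi|^2,\qquad D=\operatorname{Im}\int\bar\Psi\,x\cdot\nabla\Psi,\qquad Q=\sum_j\int_{\Gamma_j}x_j|\Psi|^2 .
$$

We claim that

$$
\dot X=4D+4\gamma Q,\qquad\dot D=2E-cC .\tag{9}
$$

For a bounded real Lipschitz weight $w$,

$$
\frac{d}{dt}\langle w\rangle=2\operatorname{Im}h(w\Psi,\Psi)=2\operatorname{Im}\int\bar\Psi\,\nabla w\cdot G\nabla\Psi .
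$$

Take $w=|x|^2/(1+|x|^2/L^2)$, for which $|\nabla w|\le2\sqrt w$, and let $L\to\infty$. This shows that $X$ stays finite and that $\dot X=4\operatorname{Im}\int\bar\Psi\,x\cdot G\nabla\Psi$. Integration by parts gives $\int x\cdot\Sigma\nabla|\Psi|^2=-2Q$, so

$$
\operatorname{Im}\int\bar\Psi\,x\cdot G\nabla\Psi=D+\gamma Q .\tag{10}
$$

This proves the first identity.

For the second, the dilations $U_\lambda\Psi=\lambda^{N/2}\Psi(\lambda x)$ preserve $\mathcal V$, and they scale $K$ by $\lambda^2$ and $C$ by $\lambda$. Therefore

$$
\frac d{dt}\langle\Psi,U_\lambda\Psi\rangle=i(\lambda^2-1)K(U_\lambda^{-1}\Psi,\Psi)+ic(\lambda-1)C(U_\lambda^{-1}\Psi,\Psi).
$$

Integrate in time, take imaginary parts, divide by $\lambda-1$, and let $\lambda\to1$. The result is $\dot D=2K+cC=2E-cC$.

Next, Eqs. (6) and (10) give

$$
R\equiv\int\overline{\nabla v}\cdot G\nabla v=4t^2K-4t(D+\gamma Q)+X,\qquad R\ge(1-\kappa)\|\nabla v\|^2 .
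$$

The quantity $F=X-4tD+4t^2E$ therefore equals $R+4t\gamma Q+4t^2cC$. By Eq. (9), $t\dot F=4t\gamma Q+4t^2cC=F-R$. Integrating $\frac d{dt}(F/t)=-R/t^2$ yields

$$
\frac{R(t)}{4t}+\gamma Q(t)+ct\,C(t)+\int_{t_0}^t\frac{R(\tau)}{4\tau^2}\,d\tau=B\equiv\frac{F(t_0)}{4t_0}.\tag{11}
$$

Every term on the left is non-negative. This is where the orientation of the wall enters. In particular,

$$
\int_0^\infty(\gamma x+ct)\,\langle:\!\hat n(x)^2\!:\rangle\,dx\le B\qquad(t\ge t_0),
$$

with no $N$-dependent constant. For a surviving soliton the left side would grow linearly in $t$.

*On dissociation.* We now prove Theorem 1(a), first for the states just considered.

Use the gap coordinates $z_1=k_1$ and $z_{j+1}=k_{j+1}-k_j$, and let $z_*=\min_lz_l$. The quantity $Q$ has the same expression in terms of $v$ as in terms of $\Psi$. For $0<\delta\le\ell$ we have

$$
\int_{z_*<\delta}|v|^2\le2N^2\ell^2\|\nabla v\|^2+\frac{2\delta}{\ell}\,Q .\tag{12}
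$$

To see this, note that $|\partial_{z_l}v|^2\le N|\nabla v|^2$. Since $v$ vanishes at the wall, the layer $z_1<\ell$ carries mass at most $N\ell^2\|\nabla v\|^2/2$. The region $z_1>\ell$, $z_{j+1}<\delta$ carries mass at most

$$
2\delta\int_{\Gamma_j\cap\{z_1>\ell\}}|v|^2+2N\delta^2\|\nabla v\|^2 .
$$

On that part of the face $k_j>\ell$, so summing over $j$ gives Eq. (12).

By Eq. (11), $Q\le B/\gamma$ and

$$
\epsilon(T)^2\equiv\int_T^\infty t^{-2}\|\nabla v\|^2dt\to0\qquad(T\to\infty).
$$

Since this integral is finite, there is a sequence of times $T\to\infty$ along which $\|\nabla v(T)\|^2/T\to0$. For these times, set

$$
w_T=\min(1,\sqrt T\,z_*)\,v(T).
$$

This function vanishes on the whole boundary of $\Omega$, and $\|\nabla w_T\|=O(\sqrt T)$. Equation (12) with $\delta=T^{-1/2}$ and $\ell=L\delta$ gives $\limsup\|w_T-v(T)\|^2\le2B/(\gamma L)$ for every $L\ge1$. Hence $\|w_T-v(T)\|\to0$.

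Inside $\Omega$, $v$ obeys $i\partial_tv=-\Delta v/4t^2$. We may test this equation against $w_T\in H_0^1(\Omega)$. For all $t>T$,

$$
|\langle w_T,v(t)-v(T)\rangle|\le\|\nabla w_T\|\int_T^t\frac{\|\nabla v\|}{4\tau^2}\,d\tau\le\frac{\|\nabla w_T\|}{4\sqrt T}\,\epsilon(T).
$$

Because $\|v\|=1$ at all times,

$$
\|v(t)-v(T)\|^2=2\operatorname{Re}\langle v(T),v(T)-v(t)\rangle\le4\|w_T-v(T)\|+O(\epsilon(T)).
$$

The right side tends to zero along the sequence, uniformly in $t>T$. Thus $v(t)$ converges. The maps $\Psi(0)\mapsto v(t)$ are unitary, so convergence extends by density to all states, and $W$ is an isometry.

To show that $W$ is onto, take $f\in C_c^\infty(\Omega)$ and put $\Psi_f(t)=(2it)^{-N/2}e^{i|x|^2/4t}f(x/2t)$. This function lies in the domain of $H$, and $\|(i\partial_t-H)\Psi_f\|=\|\Delta f\|/4t^2$ is integrable at infinity. So $e^{itH}\Psi_f(t)$ converges to a state whose image is $f$. The range of $W$ is dense and closed, hence $W$ is unitary.

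Finally, replacing $\Psi(t)$ by $\Psi(t+\tau)$ replaces $v$ by $\lambda^{N/2}e^{-i\tau\lambda|k|^2}v(t+\tau,\lambda k)$, with $\lambda=t/(t+\tau)$. Letting $t\to\infty$ gives

$$
We^{-i\tau H}=e^{-i\tau|k|^2}W .\tag{13}
$$

This completes the proof of (a).

*On incoming solitons.* For part (b), use $x_1$ and the gaps as coordinates. Then $\Xi_b$ is $e^{iPx_1}$ times an exponentially decaying function of the gaps. By Plancherel's theorem, $\Xi(t)$ is bounded in $H^1$ on the full line, and its $L^2$ norm there is a nonzero constant.

By Eq. (5), the phase $Px_1-E_bt$ has no stationary point when $x_1\le1$ and $t$ is large and negative. Repeated integration by parts in $P$ shows that the $H^1$ norm of $\Xi(t)$ on $\{x_1\le1\}$ is $O(|t|^{-2})$.

Let $\chi(x_1)$ be a smooth cutoff equal to $0$ for $x_1\le0$ and to $1$ for $x_1\ge1$. For $\Phi\in\mathcal V$ and $\Phi_t=e^{-itH}\Phi$,

$$
\frac d{dt}\langle\Phi_t,\chi\Xi\rangle=i\big[h(\Phi_t,\chi\Xi)-h(\chi\Phi_t,\Xi)\big].
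$$

Only terms containing $\nabla\chi$ survive in the bracket, so it is $O(|t|^{-2})\|\Phi\|_{\mathcal V}$. Thus $e^{itH}\chi\Xi(t)$ is Cauchy in the dual space $\mathcal V^*$ as $t\to-\infty$, and it is bounded in $\mathcal V$. Since $\|\cdot\|^2\le\|\cdot\|_{\mathcal V}\|\cdot\|_{\mathcal V^*}$, it converges in $L^2$. Its limit is the required $\Psi(0)$.

*On sharpness.* Complex conjugation reverses both $t$ and $\gamma$. For $\gamma<0$ and $c\ge0$, part (b) therefore produces a state whose gaps remain bounded in probability as $t\to+\infty$. Its $v(t)$ concentrates on the line $k_1=\dots=k_N$ and cannot converge in $L^2$.

For $c<0$, note that the $\Sigma$ term in Eq. (3) vanishes on real functions, where $h$ is the attractive Lieb-Liniger form. McGuire's bound state [16], multiplied by a broad real envelope far from the wall, then has negative energy. If all states dissociated, Eq. (13) would force $H\ge0$. This proves (c).

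*On fragments.* For Theorem 2, write $(x_1,x_2)=r(\sin\theta,\cos\theta)$. The boundary conditions become

$$
\Psi=0\ \text{ at }\theta=0,\qquad r^{-1}\partial_\theta\Psi=i\gamma\,\partial_r\Psi\ \text{ at }\theta=\pi/4 .
$$

The incoming dimer of energy $q^2$ is $e^{-iqr\cos(\pi/4-\theta+i\eta)}$. We solve this wedge problem by the Sommerfeld-Maliuzhinets method [17].

Let $S$ be the double sine function with periods $\pi/2$ and $\pi$. We use the following standard properties [18]. It is meromorphic and real on the real axis, and

$$
S(z)=2\sin z\;S(z+\tfrac\pi2)=2\sin2z\;S(z+\pi),\qquad S(z)\,S(\tfrac{3\pi}2-z)=1 .
$$

Its zeros lie at $z=-n\pi/2$ for $n\ge0$, the first two being simple, and $S'(0)=2\sqrt2$. In vertical strips, $|S(x+iy)|\asymp e^{(3/2-2x/\pi)|y|}$ as $|y|\to\infty$.

Define

$$
s(\alpha)=\frac1{S(\frac\pi4+i\eta+\alpha)\,S(\frac\pi4+i\eta-\alpha)} .
$$

This function is even and decays like $e^{-2|\operatorname{Im}\alpha|}$ in vertical strips. Its poles lie at $\pm(\frac\pi4+i\eta+\frac{n\pi}2)$ for $n\ge0$, and it satisfies

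$$
\sin(\alpha-i\eta)\,s(\alpha+\tfrac\pi4)=-\sin(\alpha+i\eta)\,s(\alpha-\tfrac\pi4).\tag{14}
$$

Let $\mathcal L_+$ run from $\frac\pi2+i\infty$ to $-\frac{3\pi}2+i\infty$, staying above all poles, and let $\mathcal L_-$ be its image under $\alpha\to-\alpha$. Then

$$
u_q=\frac1{2\pi i}\int_{\mathcal L_+\cup\mathcal L_-}e^{-iqr\cos\alpha}\,s(\alpha+\theta)\,d\alpha
$$

solves $-\Delta u_q=q^2u_q$. The decay of $s$ makes $u_q$ and $\nabla u_q$ bounded near the corner.

Even integrands integrate to zero on this contour, which gives the condition at $\theta=0$. At $\theta=\pi/4$, an integration by parts shows that $(r^{-1}\partial_\theta-i\gamma\partial_r)u_q$ has an integrand proportional to $e^{-iqr\cos\alpha}\sin(\alpha-i\eta)\,s(\alpha+\frac\pi4)$. This is even by Eq. (14), so the second condition holds too.

For large $r$, deform the contour into two paths through the saddles $\alpha=\pm\pi$. Away from the saddles, keep the paths in the region $\operatorname{Im}\cos\alpha<0$. Let them pass through $\frac{7\pi}8+i\eta$ and $-\frac{5\pi}8-i\eta$ respectively, so that they avoid the poles uniformly in $\theta$.

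Three poles are crossed. The pole at $\frac\pi4-\theta+i\eta$ gives the dimer. Those at $\frac{3\pi}4-\theta+i\eta$ and $-\frac\pi4-\theta-i\eta$ give terms that are exponentially small, uniformly in $\theta$. Hence

$$
u_q=A\,e^{-iqr\cos(\pi/4-\theta+i\eta)}+\frac{e^{iqr}}{\sqrt{2\pi qr}}\,d(\theta)+O(r^{-3/2}),\tag{15}
$$

with a corresponding expansion for $\nabla u_q$. Here $A\neq0$ is the residue of $s$ at $\frac\pi4+i\eta$, and $d(\theta)=s(\theta+\pi)-s(\theta-\pi)$ up to a constant phase.

Applying Eq. (14) twice gives $s(\theta\pm\pi)=\zeta^{\pm1}s(\theta)$, where

$$
\zeta=\frac{\cos(2\theta+2i\eta)}{\cos(2\theta-2i\eta)} .
$$

The identity $S(z)S(\frac\pi2-z)=2\sin2z$ gives $|s(\theta)|^{-2}=2(\cosh4\eta+\cos4\theta)$. Therefore

$$
|d(\theta)|^2=|s(\theta)|^2\,|\zeta-\zeta^{-1}|^2=\frac{2\sinh^24\eta\,\sin^24\theta}{(\cosh4\eta+\cos4\theta)^3}.\tag{16}
$$

Now superpose $e^{-iq^2t}u_q$ with a smooth amplitude compactly supported in $q>0$. The result lies in $\mathcal V$ and solves the Schrödinger equation. The remainder in Eq. (15) is square integrable, so its contribution vanishes in norm as $t\to\pm\infty$ by the Riemann-Lebesgue lemma. By non-stationary phase, only the dimer survives as $t\to-\infty$, and only the cylindrical wave survives as $t\to+\infty$.

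This solution is thus the state of Theorem 1(b), and its outgoing angular density is proportional to $|d|^2$. Normalising with

$$
\int_0^\pi\frac{\sin^2u\,du}{(a+\cos u)^3}=\frac{\pi}{2(a^2-1)^{3/2}}
$$

proves Eq. (7).

Flux conservation gives an independent check. The properties of $S$ yield $|A|^2=1/(16\cosh2\eta)$, so the incoming flux is $2|A|^2/\sinh2\eta=1/(4\sinh4\eta)$. By Eq. (16), the outgoing flux $\pi^{-1}\int_0^{\pi/4}|d|^2d\theta$ has the same value.

*On the mean field.* Existence in Theorem 3 follows the method of Hayashi and Ozawa [19]. Write $V=2c\rho+3\beta\rho^2$, and regularise the nonlinearity of Eq. (8) on both sides by the Dirichlet resolvent $(1-\varepsilon\partial_x^2)^{-1}$. In the $H^2$ energy estimate, the only third-derivative term integrates by parts:

$$
\int\rho\operatorname{Re}\bar\psi_{xx}\psi_{xxx}=-\tfrac12\int\rho_x|\psi_{xx}|^2 .
$$

The growth rate of $\|\psi\|_{H^2}^2$ is therefore at most $1+\|\psi_x\|_\infty^2$, times a constant depending on $\|\psi\|_{H^1}$. The same integration by parts for differences in $L^2$ gives a unique local solution as $\varepsilon\to0$.

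Energy conservation bounds $\|\psi\|_{H^1}$, because $\kappa_M<1$ and the sharp Gagliardo-Nirenberg inequality [20] states that

$$
\int|u|^6\le\frac4{\pi^2}\|u\|^4\|u_x\|^2 .\tag{17}
$$

With $\vartheta=2\gamma\int_0^x\rho$, the function $w=e^{i\vartheta}\psi_x$ solves the Neumann problem

$$
iw_t+w_{xx}=(V-4i\gamma\bar\psi\psi_x)\,w+e^{i\vartheta}\psi\,V_x .
$$

The right side has $L^2$ norm $O(1+\|w\|_\infty)$. The Strichartz estimate then bounds $w$ in $L^4_tL^\infty_x$ on time intervals of a fixed length, so the solution is global.

For the long-time behaviour, put $\mu=\operatorname{Im}\bar\psi\psi_x$. Equation (8) implies

$$
\rho_t+(2\mu+2\gamma\rho^2)_x=0,
$$

$$
\mu_t+\big(2|\psi_x|^2-\tfrac12\rho_{xx}+4\gamma\rho\mu+c\rho^2+2\beta\rho^3\big)_x=0 .
$$

Multiply these by cut-off versions of $x^2$ and $x$ and integrate. This reproduces Eq. (9) with

$$
X=\int x^2\rho,\quad D=\int x\mu,\quad Q=\int x\rho^2,\quad C=\int\rho^2,\quad K=\int\big(|\psi_x|^2+2\gamma\rho\mu+\beta\rho^3\big).
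$$

Equation (11) follows as before. With $u=\exp(-ix^2/4t+i\gamma\int_0^x\rho)\,\psi$, Eq. (17) gives

$$
\frac R{4t^2}=\|u_x\|^2+(\beta-\gamma^2)\int\rho^3\ge(1-\kappa_M)\|u_x\|^2 .
$$

Consequently $\|u_x\|^2$ is integrable in time and is at most $B/((1-\kappa_M)t)$. This proves the decay:

$$
\sup_x\rho\le\|u\|\,\|u_x\|\le\sqrt{\frac{MB}{(1-\kappa_M)\,t}}\;.
$$

It remains to treat $\sigma(t,k)=2t\rho(t,2tk)$. For a Lipschitz function $g$, the continuity equation gives

$$
\frac d{dt}\int g\,\sigma\,dk=\frac1t\int g'(x/2t)\operatorname{Im}\bar uu_x\,dx .
$$

By Cauchy-Schwarz, $\sigma(t)$ converges weakly to a measure $\rho_+$ of mass $M$, with

$$
\Big|\int g\,(\sigma(t)-\rho_+)\Big|\le\|g'\|_\infty\;o(t^{-1/2})\tag{18}
$$

uniformly in $g$.

The bound $\int k\sigma^2dk=Q\le B/\gamma$ shows that $\rho_+$ has a density on $k>0$. At the wall, $\int_0^\delta\sigma\le2t^2\delta^2\|u_x\|^2=O(t\delta^2)$. Apply Eq. (18) with $g=\max(1-k/\delta,0)$ and $\delta=\lambda t^{-1/2}$. This gives $\rho_+(\{0\})=O(\lambda^2)$ for every $\lambda>0$, so $\rho_+\in L^1$.

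Finally, $\|\sigma_k\|_1\le4t\sqrt M\,\|u_x\|=O(\sqrt t)$. Let $\omega_\delta$ be a mollifier of the same width $\delta=\lambda t^{-1/2}$. By Eq. (18),

$$
\|\sigma-\rho_+\|_1\le\|\sigma-\omega_\delta*\sigma\|_1+\|\omega_\delta*(\sigma-\rho_+)\|_1+\|\omega_\delta*\rho_+-\rho_+\|_1\le O(\lambda)+o(1).
$$

Letting $t\to\infty$ and then $\lambda\to0$ completes the proof of Theorem 3.

***Discussion and Conclusions.*—** The destruction of chiral solitons seen numerically in Ref. [6] is an exact property of the quantum fluid. It is complete, with no smaller clusters and nothing left at the wall. A single identity, Eq. (11), governs two particles, $N$ particles and the classical field, and so links the regimes of the experiments in Refs. [9,10] within the continuum model. Time reversal gives a converse: at a wall of the opposite orientation, suitable states of $N$ free particles fuse into one soliton with probability one.

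Theorem 1 also bears on the duality proposed in Ref. [6]. A Jordan-Wigner string acts on $\Omega$ as multiplication by a phase. The anyonic Lieb-Liniger gas restricted to $\Omega$ is a bosonic Lieb-Liniger gas with a real coupling [7,8], so it commutes with complex conjugation. Suppose a phase transformed $H$ into such an operator. Then every solution would have a partner with position distribution $|\Psi(-t)|^2$, and part (b) would produce an outgoing soliton, contradicting part (a). The normal-ordered gauged gas is therefore not Jordan-Wigner equivalent to any real Hamiltonian. This gives a dynamical, $N$-body form of the objection to the anyonic interpretation raised in Ref. [3]. The exact equivalence that does hold is $W$, which maps the gas onto free particles.

Equation (7) is a prediction with no adjustable parameter. At weak coupling the fragments leave with nearly equal momenta, with $\pi/4-\theta$ of order $\gamma$. As the collapse threshold $\gamma=1$ is approached, the distribution tends to $(8/\pi)\sin^24\theta$. The continuous spread of momenta shows directly that reflection is not of Bethe ansatz type.

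***Further Considerations.*—** Our quantum results concern the zero-range model with one wall. They do not cover the borderline case $N\arctan\gamma=\pi/2$, a lattice, or a three-body interaction of finite range. We have not addressed the spectrum at finite density or the shock waves discussed in Ref. [6], and we do not claim that the pointwise rate in Theorem 3 is optimal. For $N\ge3$, Theorem 1 shows that the fragment distribution exists, but we have no explicit formula for it.
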